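\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\s}{\sigma}
\newcommand{\Ga}{\Gamma}

\begin{document}

\title[Braid monodromy types of bidouble covers]
{Stable classification of the braid monodromy types of bidouble covers of the quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bidouble cover of $\PP^1\times\PP^1$ of type $(a,b,c,d)$ perturbs to a simple covering of degree four, whose branch curve has a braid monodromy factorization. Catanese, L\"onne and Wajnryb proved that, among covers with $b=d$, the stable equivalence class of this factorization determines the type.

We classify these factorizations for all $a,b,c,d\ge3$. Up to interchanging the two branch curves, a complete set of invariants is $a+c$, $b+d$, $ab$, $cd$ and the parities of $a$ and $b$. In particular, infinitely many pairs of different types have stably equivalent factorizations.
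\end{abstract}
\maketitle

\section*{Introduction}

A simple bidouble cover of $Q=\PP^1\times\PP^1$ of type $(a,b,c,d)$ is a smooth surface
\[ z^2=f(x,y),\qquad w^2=g(x,y), \]
where $f$ and $g$ have bidegrees $(2a,2b)$ and $(2c,2d)$. As in \cite{CLW}, the four integers are at least $3$. Swapping $f$ and $g$ changes the type to $(c,d,a,b)$; we call this the \emph{interchange}.

Catanese \cite{Cat} showed that deformations of these surfaces fill irreducible components of the moduli space. The component determines the type, up to the interchange and the symmetry of the two factors of $Q$. Among the covers with $b=d$, the abc-surfaces, Catanese and Wajnryb \cite{CW1} found simply connected surfaces which are diffeomorphic but not deformation equivalent. So these covers are a test case for Moishezon's proposal to separate components by braid monodromy.

Adding small differentiable terms $w\Phi$ and $z\Psi$ to the equations gives a simple covering of degree $4$. Its branch curve has cusps, and nodes of both signs. Projection to the $x$-line gives a factorization of the identity in the spherical braid group $\mathrm{Br}_n$, $n=4(b+d)$, together with the monodromy $\theta$ of the covering over the reference fibre. We call it the \emph{factorization of type} $(a,b,c,d)$. \emph{Stable equivalence}, the m-equivalence of \cite{AK}, is generated by Hurwitz moves, simultaneous conjugation (which transports $\theta$), and creation or cancellation of a pair of opposite admissible nodes.

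The main theorem of Catanese, L\"onne and Wajnryb \cite{CLW} is that this class distinguishes abc-surfaces; they give a second proof in \cite{CLW2}. For a general type their invariants amount to $a+c$, $b+d$ and the unordered pair $\{ab,cd\}$, which do not determine the type. We know of no earlier classification, and of no earlier nontrivial equivalence between these factorizations. Our Main Theorem decides all cases.

\begin{thm}\label{main}
The factorizations of types $(a,b,c,d)$ and $(a',b',c',d')$ are stably equivalent if and only if, possibly after interchanging the second type,
\begin{gather*}
a+c=a'+c',\quad b+d=b'+d',\quad ab=a'b',\quad cd=c'd',\\
a\equiv a',\quad b\equiv b'\pmod 2 .
\end{gather*}
\end{thm}

Put $A=a+c$ and $B=b+d$. The four equalities say that $aB,bA$ have the same sum and product as $a'B,b'A$. So either the types coincide, or $a'B=bA$ and $b'A=aB$. Writing $A=hu$, $B=hv$ with $u,v$ coprime, we get an explicit list.

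\begin{cor}\label{list}
Up to interchange, the pairs of distinct types with stably equivalent factorizations are exactly
\[ \big(eu,\,e'v,\,(h-e)u,\,(h-e')v\big),\qquad \big(e'u,\,ev,\,(h-e')u,\,(h-e)v\big), \]
with $u,v$ coprime, $e\equiv e'\pmod2$, $e\ne e'$, $e+e'\ne h$, and all entries at least $3$.
\end{cor}

No such pair consists of two abc-surfaces, so the theorem of \cite{CLW} is recovered. On the other hand, $(6,5,12,4)$ and $(10,3,8,6)$ have stably equivalent factorizations, although they belong to different irreducible components of the moduli space. The types $(3,8,6,10)$ and $(4,6,5,12)$ are separated only by the parity of $a$.

The proof also determines how the stabilized monodromy group $\hat H$, generated by the factors and all admissible nodes, varies with the type. By \cite{CLW} it depends only on $(b,d)$.

\begin{thm}\label{group}
Up to conjugation, $\hat H$ depends only on $b+d$ and the parity of $b$.
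\end{thm}

For the necessity in Theorem \ref{main} we lift $\theta$ to quarter turns of $\mathbb R^4$, and then to $\mathrm{Spin}(4)$. The sufficiency is the main part, and has three steps.
\begin{enumerate}
\item The same fibre can be read as belonging to $(b,d)$ or to $(b+2,d-2)$, with the same group $\hat H$.
\item The factorization is a product of $a+c$ factorizations of the identity, its columns. One column can change its reading if another changes in the opposite direction.
\item A pencil of conics converts two columns coming from $g$ into two columns coming from $f$, at the cost of such changes elsewhere.
\end{enumerate}

Several ideas come from earlier work. The local models are those of \cite{CW2,CLW}, and the signed count of two kinds of nodes is the invariant of \cite{CLW}. Lemma \ref{closed} is Auroux's \cite{Au}. The parities are lifting invariants in the style of Serre \cite{Se}, for a finite quotient of the group $\tilde B_4$ of \cite{MT}. The parity of $b$ should be compared with the inequivalence of certain Lefschetz fibrations proved in \cite{CLW2}. Lemma \ref{moves} is modelled on the invariance of groups attached to positive braid words \cite{BL,Fe}, and Lemma \ref{conics} is a relative of degree doubling \cite{AK2}. An equivalence theorem for the canonical pencils of Horikawa surfaces was recently proved in \cite{AAK}; it is not used here.

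Section 1 puts the factorizations into a convenient form. Section 2 proves the necessity in Theorem \ref{main}, Section 3 proves Theorem \ref{group}, and Section 4 proves the sufficiency.

\section{The basic model}

\subsection{Factorizations}
The reference fibre is a sphere with $n=4B$ marked points. An arc $\alpha$ between two of them has a half twist $\s_\alpha$ and two \emph{labels}, the transpositions which $\theta$ assigns to its ends. The \emph{factor on} $\alpha$ is the \emph{tangent} $\s_\alpha$, the \emph{node} $\s_\alpha^2$ or the \emph{cusp} $\s_\alpha^3$, according as the labels are equal, disjoint or noncommuting. Inverses of nodes are also called nodes.

A \emph{factorization} is any sequence of factors, and a \emph{block} is a consecutive part of it. It is \emph{closed} if its product is $1$. We write $\sim$ for stable equivalence without simultaneous conjugation. Let $N$ be the group generated by all nodes, and $\hat H(V)$ the group generated by $N$ and the factors of $V$. With $V^\gamma$ the factorwise conjugate $\gamma^{-1}V\gamma$, we have
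\begin{equation}\label{nodeconj}
V\sim \eta\,V^\eta\,\eta^{-1}\quad\text{for every node }\eta .
\end{equation}

\begin{lem}\label{closed}
Let $Z$ be closed. Then $ZV\sim VZ\sim VZ^\gamma$ for every $V$ and every $\gamma\in\hat H(V)$. Moreover $Z$ is equivalent to its cyclic rotations.
\end{lem}
\begin{proof}
We can move $Z$ past a factor $t$ without changing $t$, either keeping $Z$ or conjugating it by $t^{\pm1}$. A node is created when it is needed. Rotation amounts to conjugating a block by its own product, which is a Hurwitz equivalence.
\end{proof}

\subsection{Splittings and regeneration}
With indices modulo $4$, put
\[ s_0=(13),\quad s_1=(12),\quad s_2=(24),\quad s_3=(34),\qquad r=s_1s_3,\quad \ell=s_0s_2 . \]
A \emph{splitting} $S$ \emph{of index} $j$ is a system of $2B$ disjoint discs, the \emph{pairs}, each containing two marked points. Outside the pairs the monodromy must lie in the Klein group. It equals $r$ around $2j$ \emph{red} pairs and $\ell$ around the remaining \emph{blue} pairs. The sheets may be renumbered by the Klein group. The pairs are grouped into $B$ disjoint discs, the \emph{rows}, each containing two pairs of one colour. Let $N_0\subset N$ be the free abelian group generated by the nodes inside the pairs.

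Regard the pairs as coloured points. A \emph{coloured factor} is a half twist joining pairs of the same colour, or a full twist joining pairs of different colours. It is \emph{regenerated} as follows.
\begin{itemize}
\item[(a)] A half twist becomes the two tangents of the local curve $(y^2-x-u_1)(y^2-x-u_2)=0$, placed along the arc so that equal labels are joined.
\item[(b)] A full twist becomes the cusp cluster of \cite{CW2}, three cusps and a tangent. Its product is the full twist of the two pairs around each other times $pq$, where $p,q$ are the half twists inside the pairs. One of its cusps runs along the given arc.
\end{itemize}
Exchanging $u_1$ and $u_2$ shows that (a) is invariant, up to Hurwitz moves, under a simultaneous half twist of both pairs. A half twist of one pair makes the labels disjoint. So (a) is unique up to Hurwitz moves and conjugation by $N_0$. By \cite[Propositions 2.7 and 3.4]{CLW}, the Hurwitz class of (b) is determined by its product, so it is invariant under $p$ and $q$.

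A \emph{regeneration} of a coloured factorization is obtained by regenerating each factor and inserting any nodes from $N_0$. We use the following result \cite[Theorems 0.2 and 3.5, and Section 1]{CLW}.

\begin{quote}
The factorization of type $(a,b,c,d)$ is a closed regeneration, for a splitting of index $b$, of the braid monodromy of $\{f=0\}\cup\{g=0\}$. It has $12(ad+bc)$ cusps. The signed number of nodes is $8ab-2(ad+bc)$ in the red pairs and $8cd-2(ad+bc)$ in the blue pairs.
\end{quote}

\begin{lem}\label{regen}
Regenerations of Hurwitz equivalent coloured factorizations are equivalent if they have the same product.
\end{lem}
\begin{proof}
The product of a regenerated factor preserves the pairs and $\theta$, induces the given coloured factor, and normalizes $N_0$. So Hurwitz moves lift. By \eqref{nodeconj} we can then make the regenerated factors identical, and move all nodes to the right end. There they have the same product in the free abelian group $N_0$.
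\end{proof}

\subsection{Columns}
From now on $D,D',E$ denote discs which are unions of rows, and $T_D$ is the Dehn twist about $\partial D$. In the following line arrangements, crossings of lines of the same colour are smoothed.

Let $\tau(D)$ be a regeneration, with product $T_D$, of the braid monodromy of generic lines through the pairs of $D$. For two discs joined by an arc, let $\beta(D,D')$ be a regeneration, with product $T_{D\cup D'}T_D^{-1}T_{D'}^{-1}$, of the grid formed by two families of parallel lines through their pairs. The grid is the usual product of pure braid generators $A_{ik}$, $i\in D$, $k\in D'$. These products can be achieved because each pair occurs in an even number of clusters.

Generic members of an irreducible family of curves with a fixed reference fibre have Hurwitz equivalent braid monodromies. So by Lemma \ref{regen}, $\tau$ and $\beta$ are well defined up to $\sim$, $\beta$ is symmetric, and
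\[ \beta(D,D_1\cup D_2)\sim\beta(D,D_1)\,\beta(D,D_2). \]
The red \emph{column} of $S$ is $F=\tau(R)^2\beta(R,E)$, where $R$ is a red row and $E$ contains all the other rows. The blue column $G$ is defined in the same way with a blue row.

\begin{lem}\label{columns}
Let $D$ contain $a$ red and $c$ blue rows, and let $E$ contain all the other rows. Then $\tau(D)^2\beta(D,E)$ is closed and equivalent to $F^aG^c$. For any $a,c\geq 3$, the factorization of type $(a,b,c,d)$ is equivalent to $F^aG^c$ for a splitting of index $b$.
\end{lem}
\begin{proof}
Draw members of a pencil of curves of bidegree $(1,1)$ through the pairs of $D$, and horizontal lines through those of $E$. The two base points give $\tau(D)^2$ and the crossings give $\beta(D,E)$. The same drawing through the marked points shows that the product is $1$.

So the underlying coloured factorization is that of curves of bidegrees $(2a,2j)$ and $(2c,2B-2j)$. It depends only on these bidegrees. It is additive in $(a,c)$: take $f=f_0(y)+\sum_k h_k(y)/(x-x_k)$ with small $h_k$, and $g$ of the same form. Now apply Lemma \ref{regen}.
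\end{proof}

\subsection{The group of a splitting}
A \emph{basis} consists of rays from a centre to the marked points, disjoint elsewhere, and a numbering of the sheets over the centre. Its \emph{word} is the cyclic sequence of the corresponding transpositions. A \emph{star} is a subset of its rays. Two rays form an arc $(\xi,\xi')$, and
\begin{equation}\label{triangle}
\s_{(\xi,\xi')}^{\pm1}\text{ takes $\xi$ to $\xi'$ and fixes the rays on a chosen side of }\xi\cup\xi'.
\end{equation}
A basis is \emph{paired} if its rays enter each pair together and spell $r$ or $\ell$ there. It is \emph{adapted} if they enter each row together, with any basis inside the row. An arc is \emph{outer} if it joins different pairs and meets the pairs only near its ends.

For a disc $\DD$, or the whole sphere, let $\Ga(S,\DD)$ be generated by $N$ and the regenerations of all coloured factors in $\DD$. For the sphere we write $\Ga(S)$. This group contains the full twist, which is the product of a $\tau$, so we may treat its elements as mapping classes.

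\begin{lem}\label{gen}
\begin{enumerate}
\item If some coloured factors generate the coloured braid group of $\DD$, then their regenerations and $N$ generate $\Ga(S,\DD)$. In particular $\hat H(FG)=\Ga(S)$.
\item $\Ga(S,\DD)$ contains the factor on every outer arc in $\DD$.
\item Two adapted bases with the same word differ by an element of $\Ga(S)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The products of these regenerations act transitively on the coloured arcs of each of the three kinds, and carry regenerations to regenerations. By \eqref{triangle}, the hypothesis holds for factors on arcs of one basis if they connect all red pairs, connect all blue pairs, and include one mixed full twist. This applies to $FG\sim\tau(D)^2\beta(D,E)$, where $D$ has one row of each colour.

(2) An outer tangent is conjugate under $N_0$ to a tangent in (a). An outer cusp is conjugate under $\langle p,q\rangle$ to a cusp in (b).

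(3) The label preserving braids in a row are generated by nodes and two outer tangents. So we may assume that both bases are paired. They then differ by a mapping class preserving $\theta$ and the coloured pairs. As in (1), we reduce to a product of half twists inside the pairs. Since it preserves $\theta$, its exponents have the same parity in all pairs of a given colour. Regenerating the loop of one red pair around all other pairs gives an element of $\Ga(S)$ whose exponents are odd exactly in the blue pairs. The same holds with the colours exchanged. With $N_0$, these two elements give all the products needed.
\end{proof}

\subsection{A family of conics}
Let $u_1,\dots,u_m$ be distinct points of a small disc $U\subset\mathbb C$ around $0$. The lines $y=u_i\pm x$ meet a distant fibre in two translates of $U$.

\begin{lem}\label{conics}
Smooth the $m$ crossings of this grid which lie on $x=0$. The braid monodromy is then Hurwitz equivalent to $\Sigma_1\,\Theta\,\Theta\,\Sigma_2$. Here $\Theta$ is the braid monodromy of $m$ generic lines, placed in one translate. Each $\Sigma_k$ is a copy of the braid monodromy of $\prod_i(y^2-x-u_i)=0$, placed in a way independent of the points $u_i$.

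If both translates carry the same labels, and these commute with their product, then $\Sigma_k$ consists of tangents.
\end{lem}
\begin{proof}
The curves $\prod_i\big((y-u_i)^2-x^2-\epsilon_i\big)=0$ form an irreducible family with fixed behaviour at infinity. Small $\epsilon_i$ give the smoothed grid. For $\epsilon_i=1+4u_i+u_i^2$ the components are the members $u=u_i$ of the pencil
\[ u=\frac{y^2-x^2-1}{2y+4}. \]
The members with $u\in U$ form a thin tube around $y^2=x^2+1$. Choose parallel transport along it which preserves $u$.

The vertical tangents lie near $x=\pm\sqrt{-1}$ and give $\Sigma_1,\Sigma_2$. The base points $(\pm\sqrt3,-2)$ are ordinary $m$-fold points. Paths near the real axis reach both on the branch $y<0$, so they give $\Theta\Theta$ in one translate. Under the last hypothesis the labels are pulled back by $u$, which gives the last claim.
\end{proof}

For $m=2$ the lemma shows that the grid through the marked points of two pairs of the same colour is a regeneration of their smoothed crossing. So for discs of one colour, $\beta$ is equivalent to the \emph{grid through the marked points}, in which equal labels give two tangents and disjoint labels give a node.

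\section{Proof of the necessity}

Let $\mathcal W\subset SO(4)$ be the group of signed permutation matrices of determinant $1$. Let $g_{ij}$ be the quarter turn $e_i\mapsto e_j\mapsto-e_i$; it lies over the transposition $(ij)$. Two quarter turns commute if their transpositions are disjoint. They satisfy the braid relation if their transpositions do not commute.

A \emph{marking} is a lift of $\theta$ to $\mathcal W/\pm1$ which sends meridians to quarter turns, up to conjugation by $\mathcal W$. It is \emph{compatible} with a factorization if both ends of each tangent get the same quarter turn. Every factor then preserves the marking. So compatibility is preserved by stable equivalence.

\begin{lem}
On a paired basis, the rule
\[ s_1\mapsto g_{12},\quad s_3\mapsto g_{34},\quad s_0\mapsto g_{13},\quad s_2\mapsto g_{24} \]
defines a marking compatible with the factorization of type $(a,b,c,d)$. Any compatible marking is this one, or the one given by the same rule for the interchanged type.
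\end{lem}
\begin{proof}
The matrices $g_{12}g_{34}$ and $g_{13}g_{24}$ have square $-1$, so the rule defines a marking. Conjugation by the first exchanges $g_{13},g_{24}$, and conjugation by the second exchanges $g_{12},g_{34}$.

Consider regenerations along arcs of the basis. The tangents in (a) are compatible. In (b), the product and the three cusps preserve the quarter turns, hence so does the tangent. By Lemma \ref{gen}(1) and its proof, all regenerations are compatible.

Conversely, a compatible marking is compatible with all outer tangents. So the quarter turn of a ray depends only on its letter. Conjugating by a diagonal matrix, we make those of $s_1,s_3,s_0$ as stated. An outer tangent passing behind a red pair then forces $s_2\mapsto g_{24}$. The diagonal matrix may have determinant $-1$. So does the permutation matrix of $(23)$, which exchanges the colours in the rule.
\end{proof}

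Suppose that two factorizations are stably equivalent. After interchanging the second type if necessary, their standard markings correspond.

Each quarter turn $g$ has a lift $\hat g\in\mathrm{Spin}(4)=SU(2)\times SU(2)$, given by the shortest path from the identity. These lifts are natural under conjugation, so they satisfy the same commutation and braid relations.

If $g,g'$ are the quarter turns at the ends of a node, then $(\hat g\hat g')^2$ lifts $-1$. So it equals $(-1,1)$ or $(1,-1)$. The matrix of $(23)$ exchanges these two values. Order the two factors so that red pairs give $(-1,1)$.

The signed number of nodes of each value is invariant, and so are the numbers of cusps and of strands. Hence $ab$, $cd$, $ad+bc$ and $b+d$ are invariant. So is $a+c$, since the first three add up to $(a+c)(b+d)$. The product of the lifts along a basis is central and independent of the basis. It equals $((-1)^b,(-1)^d)$, so the parity of $b$ is invariant.

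If $b$ is odd, then $ab=a'b'$ gives $a\equiv a'$. Let $b$ be even. The first components of the lifts then define a flat $SU(2)$-bundle on the punctured sphere. Its holonomy is nonabelian, so its only automorphisms are $\pm1$. The isotopy classes of bundle maps covering homeomorphisms form a central extension by $\pm1$ of a subgroup of the mapping class group.

Each factor has a canonical lift to this extension, equal to the identity away from its arc. For a closed factorization, the product of these lifts is a sign. It is multiplicative, and invariant under stable equivalence because the lifts are natural under conjugation.

Consider a column $\tau(\rho)^2\beta(\rho,E)$, where $\rho$ is a row. Its arcs avoid a point $\infty$ between $\rho$ and $E$. In the complement of $\infty$ its product is $T_{\partial}T_\rho T_E^{-1}$, where $T_\partial$ is the twist around $\infty$. The holonomy is trivial around $\infty$. Around both $\rho$ and $E$ it is $\varepsilon=-1$ if $\rho$ is red, and $\varepsilon=1$ if $\rho$ is blue. So the lift which is the identity near $\infty$ acts as $\varepsilon$ over $\rho$ and over $E$. The underlying map is isotopic to the identity by an isotopy supported outside these two discs. Hence the sign of the column is $\varepsilon$.

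Thus the sign of $F^aG^c$ is $(-1)^a$, and the necessity in Theorem \ref{main} is proved.\qed

\section{Proof of the monodromy group theorem}

\subsection{Moves on words}
A \emph{move} changes a subword $us$ of a basis into $s'u$, by passing the ray of $s$ behind the rays of $u$, or does the inverse. We allow three kinds:
\begin{itemize}
\item[(M1)] $u=s_{i+2}$ and $s=s'=s_i$;
\item[(M2)] $u=s_is_{i\pm1}$, $s=s_i$ and $s'=s_{i\pm1}$;
\item[(M3)] $u=r$ or $\ell$, $s=s_i$ is of the other colour, and $s'=s_{i+2}$.
\end{itemize}

Fix a group $\Ga\supset N$. A basis of the sphere or of a disc, with letters among the $s_i$, is \emph{good} if $\Ga$ contains the factor on every arc $(\xi,\xi')$.

Cut the word of a good basis open at any place. Two stars which spell the same scattered subword are then $\Ga$-equivalent. Indeed, by \eqref{triangle} each can be moved, one ray at a time, to the leftmost occurrence. We call this \emph{sliding}.

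\begin{lem}\label{moves}
The moves (M1) and (M2) preserve goodness if the letter of the new ray also occurs outside the modified subword. So does (M3), if outside that subword there is a paired basis $r^2\ell^2$ of two rows whose outer tangents lie in $\Ga$.
\end{lem}
\begin{proof}
Let $\xi'$ be the new ray and $\xi_0$ an outside ray with the same letter. By \eqref{triangle}, it suffices to show that the tangent on $(\xi_0,\xi')$ lies in $\Ga$.

For (M1) and (M2), call the modified rays $\xi_1,\xi_2,\dots$ and identify rays with loops. Let $\s_1$ act by $\xi_1\mapsto\xi_1\xi_2\xi_1^{-1}$, $\xi_2\mapsto\xi_1$. Then, respectively,
\[ \xi'=\xi_1\xi_2\xi_1^{-1}=\s_1^2(\xi_2),\qquad
\xi'=\xi_1\xi_2\xi_3\xi_2^{-1}\xi_1^{-1}=\s_{(\xi_1,\xi_3)}\s_1^3(\xi_2). \]
Here $\s_{(\xi_1,\xi_3)}$ fixes $\xi_1\xi_2\xi_1^{-1}$ and sends $\xi_1$ to $\xi_1\xi_3\xi_1^{-1}$. So an element of $\Ga$ carries $(\xi_0,\xi_2)$ to $(\xi_0,\xi')$. The inverse moves are the mirror images.

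For (M3), cut the word between the two spare pairs of the colour of $s$. Take $\xi_0$ in the one towards which the ray is moving. The arc $(\xi_0,\xi')$ is determined by the star formed by $\xi_0$, $u$ and the old ray. Slide $u$ to a spare pair of its colour, and the old ray to the other spare pair of the colour of $s$. The arc becomes an outer arc of the two spare rows.
\end{proof}

\subsection{Changing the index}
Put $X=s_1^2$, $X'=s_3^2$, $Y=s_2^2$, $Y'=s_0^2$. In the next proof, $=$ means equality up to moves. Thus $r^2=XX'$ and $\ell^2=YY'$ commute with every letter.

\begin{lem}\label{core}
The word $Y\ell^4X$ can be changed into $Yr^4X$ by moves.
\end{lem}
\begin{proof}
We have $Ys_1s_2=s_1s_2X$, $s_0s_1Y'=Xs_0s_1$, $\ell X=X'\ell$ and $s_2\ell s_0=\ell^2$. Hence
\begin{align*}
\ell^2\,YXY'&=(Ys_1s_2)\,\ell\,(s_0s_1Y')=s_1s_2\,X\ell X\,s_0s_1\\
&=r^2\,s_1s_2\,\ell\,s_0s_1=r^2\ell^2X.
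\end{align*}
Shifting all indices by one gives $r^2X'YX=r^2\ell^2Y$. Therefore
\[ Y\ell^4X=(\ell^2YXY')\,Y=X\,(r^2\ell^2Y)=X\,r^2X'YX=Yr^4X.\qedhere \]
\end{proof}

Let $D$ consist of three blue rows and one red row of $S$, with a paired and adapted basis $\ell^6r^2$. Commute the middle letters of its first and last rows, to get
\[ Y'\cdot Y\ell^4X\cdot X'. \]
Apply the moves of Lemma \ref{core} to the middle part, the \emph{core}, and undo the two commutations. The new word $\ell^2r^6$ defines a splitting $S^+$. Its index is larger by $2$, and it agrees with $S$ outside $D$. We call this a \emph{passage}, and write $D^+$ for the disc with its new splitting. Passages can be reversed.

\begin{prop}\label{same}
If $\DD$ contains $D$ and at least one further row of each colour, then $\Ga(S,\DD)=\Ga(S^+,\DD)$.
\end{prop}
\begin{proof}
Take a paired basis of $\DD$ in which two further rows spell $r^2\ell^2$. It is good for $\Ga(S,\DD)$ by Lemma \ref{gen}(2). By Lemma \ref{moves}, so is the new basis. Hence $\Ga(S,\DD)$ contains the regenerations of all coloured half twists on arcs of the new basis. It also contains the cluster between the two further rows, which is common to $S$ and $S^+$. By Lemma \ref{gen}(1) it contains $\Ga(S^+,\DD)$. The inverse moves give the other inclusion.
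\end{proof}

Let $J=\{i:\ 2\le i\le B-2,\ i\equiv b \bmod 2\}$. Starting from a splitting of index $b$, passages give splittings $S_i$ for all $i\in J$. They have the same group, which we now call $\Ga$. By Lemmas \ref{columns} and \ref{gen}(1), this proves Theorem \ref{group}.\qed

By Lemma \ref{gen}(3), the result of a passage is independent of all choices up to $\Ga$. So $S_i$ and its columns $F_i,G_i$ are well defined up to $\Ga$. Only these splittings are used from now on.

\section{Proof of the sufficiency}

\subsection{Exchanges}
Let $\rho$ be a row outside the disc $D$ of a passage. To \emph{raise} the block $\beta(\rho,D)$ is to replace it by $\beta(\rho,D^+)$, which has the same product. The converse is to \emph{lower} it. For $\rho$ red this turns $F_i$ into $F_{i+2}$, and for $\rho$ blue it turns $G_i$ into $G_{i+2}$.

\begin{lem}\label{exchange}
Let $Z_1,Z_2$ be closed and contain blocks $\beta(\rho_1,D_1)$ and $\beta(\rho_2,D_2^+)$ respectively, with $\rho_1,\rho_2$ of the same colour. After conjugating either one by a suitable element of $\Ga$, the factorization $Z_1Z_2$ is equivalent to the one obtained by raising the first block and lowering the second.
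\end{lem}
\begin{proof}
Let $\rho$ be red. A passage does not move the rays of $X'$. Using the grid through the marked points, split off the crossing $V$ of $\rho$ with $X'$. We get
\[ \beta(\rho,D)\sim WV,\qquad \beta(\rho,D^+)\sim W^+V . \]
Here $W$ and $W^+$ have the same product, and are determined by the star $r^2\,Y'Y\ell^4X$. For $\rho$ blue we split off $Y'$ instead, and get the star $\ell^2\,Y\ell^4XX'$.

We claim that all these stars, for a given colour, are $\Ga$-equivalent. Within one splitting this follows from Lemma \ref{gen}(3). Suppose that $S_i$ and $S_{i+2}$ both admit upward passages, so that $i\ge2$ and $B-i\ge6$. According to the colour, take an adapted basis of $S_i$ with cyclic word
\[ Y'\,[Y\ell^4X']\,\underline{X\,r^2\,Y'Y\ell^4}\cdots\qquad\text{or}\qquad
\underline{Y}\,[Y'\ell^4X]\,X'\,\underline{\ell^4XX'\,\ell^2}\cdots . \]
Renumber the sheets by $\ell$, respectively $r$. Up to the order of letters inside rows, the bracket becomes the core of a passage. This passage fixes the underlined star, which is therefore a star of the required kind for both $S_i$ and $S_{i+2}$. This proves the claim.

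So after conjugation and rotation, $Z_1\sim WV_1$ and $Z_2\sim W^+V_2$. The block $V_1W^+$ is closed. By Lemma \ref{closed},
\[ W\,(V_1W^+)\,V_2\sim(V_1W^+)\,WV_2\sim W^+V_1\,WV_2 .\qedhere\]
\end{proof}

By Lemma \ref{closed}, the conjugation is itself an equivalence whenever the remaining factors and $N$ generate $\Ga$.

A \emph{state} is a product of columns which includes a red and a blue column of the same splitting, its \emph{reserve}. Every other column of a state can be conjugated freely by $\Ga$. The \emph{weight} of $F_i$ is $i$, and that of $G_i$ is $B-i$.

\begin{lem}\label{states}
Two states are stably equivalent if, in each colour, they have the same number of columns and the same total weight.
\end{lem}
\begin{proof}
Exchanges redistribute the weights of the columns outside the reserve at will. So it suffices to make the indices of the two reserves equal. Suppose that the first is smaller. Then the first state has another column of each colour which can be lowered. Conjugate both into position, and perform both exchanges, raising the two reserve columns by the same passage. The result is again a state. Repeat.
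\end{proof}

\subsection{Converting columns}

\begin{lem}\label{double}
Let $D,D'$ be disjoint discs, each with word $\ell^6r^2$ in a paired and adapted basis. Then
\[ \tau(D)^2\,\beta(D^+,D'^+)\sim\tau(D^+)^2\,\beta(D,D'). \]
\end{lem}
\begin{proof}
Use the basis to identify $D,D'$ with the two translates in Lemma \ref{conics}, with $\Theta$ in $D$. That lemma for the $16$ marked points gives factorizations $\Sigma_1,\Sigma_2$. Now group the points into the $8$ pairs of either splitting. Then $\Sigma_k$ is a regeneration of the corresponding factorization for these $8$ points. By Lemmas \ref{conics} and \ref{regen},
\[ \beta(D,D')\sim\Sigma_1\tau(D)^2\Sigma_2,\qquad \beta(D^+,D'^+)\sim\Sigma_1\tau(D^+)^2\Sigma_2, \]
with the same $\Sigma_1,\Sigma_2$.

The blocks $\tau(D)^2$ and $\tau(D^+)^2$ have the same product $T_D^2$, which commutes with all their factors. In $\tau(D)^2\Sigma_1\tau(D^+)^2\Sigma_2$, move the second of them to the left across $\Sigma_1$, swap the two, and move back.
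\end{proof}

\begin{lem}\label{convert}
Let $j\in J$ with $4\le j\le B-4$. Then $F_jG_j^3$ can be turned into $F_j^3G_j$ by equivalences and by raising $j$ blocks with a red row and $B-j$ blocks with a blue row. At every stage the factors and $N$ generate $\Ga$.
\end{lem}
\begin{proof}
Choose disjoint discs $D$ and $D'^+$ in $S_j$, and let $E$ contain the remaining rows. By Lemmas \ref{columns} and \ref{double},
\begin{align*}
F_jG_j^3&\sim\tau(D)^2\beta(D,D'^+)\beta(D,E)\to\tau(D)^2\beta(D^+,D'^+)\beta(D,E)\\
&\sim\tau(D^+)^2\beta(D,D')\beta(D,E)\to\tau(D^+)^2\beta(D^+,D')\beta(D^+,E)\sim F_j^3G_j .
\end{align*}
Each arrow raises blocks $\beta(\rho,D)$ one row at a time. The rows of $E$ can be treated at any moment. Only the indices $j-2,j,j+2$ occur, and they lie in $J$. The number of red rows is $3+1+(j-4)=j$, and the number of blue rows is $B-j$.

Treat the rows of $D'^+$ in the order red, blue, red, red, and those of $D'$ in the order blue, red, blue, blue. Then at each stage some red row and some blue row both cross $D$, or both cross $D^+$. Let $\DD$ be the union of $D$ with these two rows. By Lemma \ref{gen}(1) and Proposition \ref{same}, their two blocks and $N$ generate $\Ga(S,\DD)=\Ga(S^+,\DD)$. The same two results let us add the other rows to $\DD$ one by one, whether they cross $D$ or $D^+$. This gives $\Ga$.
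\end{proof}

\subsection{Counting}
Take a pair of types as in Corollary \ref{list}. We may assume $b>b'$, so that $a<a'$. The ratio $c'/a=d/b'$ is different from $1$. Replacing the types by $(c',d',a',b')$ and $(c,d,a,b)$ inverts it. So we may also assume
\[ c'>a\ge3,\qquad d>b'\ge3 . \]
Then $d'\ge b'+3$ and $B\ge9$.

We consider states with $A$ columns, red weight $P=ab=a'b'$ and blue weight $P'=cd=c'd'$. Both $F_b^aG_b^c$ and $F_{b'}^{a'}G_{b'}^{c'}$ are such states. By Lemma \ref{states} it suffices, for each $m=a,a+2,\dots,a'-2$, to connect one state with $m$ red columns to one with $m+2$.

Red weights range from some $i_0\in\{2,3\}$ to $I=B-k_0$, and blue weights from some $k_0\in\{2,3\}$ to $K=B-i_0$. Note that $I\ge b+2$.

We start from a state containing $F_jG_j^3$, and put $k=B-j$. There are $\mu=m-1\ge2$ other red columns and $\nu=A-m-3\ge3$ other blue columns. Apply Lemma \ref{convert}, and pair each raising with the lowering of one of these other columns, by Lemma \ref{exchange}. Their red weight goes from $P-j$ to $P-3j$, and their blue weight from $P'-3k$ to $P'-k$. The parities are automatically right. So it is enough to find $j\in J$ with $4\le j\le B-4$ and
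\begin{align*}
&\text{(i)}\ \ \mu i_0\le P-3j, &&\text{(ii)}\ \ P-j\le\mu I,\\
&\text{(iii)}\ \ \nu k_0\le P'-3k, &&\text{(iv)}\ \ P'-k\le\nu K .
\end{align*}

\emph{Case $m\le a'-4$.} Here $\nu\ge c'+1\ge5$ and $c\ge8$. Condition (iv) always holds, since $P'=c'd'\le\nu K$. Let $j^*=b'$ if $b'\ge4$, and $j^*=5$ if $b'=3$. Since $P\ge(\mu+5)b'$, condition (i) holds for $j^*$. Take the largest $j\in J$ with $j^*\le j\le b$ which satisfies (i).

If $j=b$, then (ii) and (iii) follow from $\mu\ge a-1$ and $\nu\le c-3$. Otherwise (i) fails for $j+2$, and by parity
\begin{equation}\label{bound}
P\le3j+4+3\mu .
\end{equation}
As $I\ge j+4$, this gives (ii) for $\mu\ge3$. For $\mu=2$ we have $a=3$, and \eqref{bound} forces $b=j+2$. Then $P-j=2b+2\le2I$.

If (iii) failed, parity would give $P'\le3k-2+\nu k_0$. Add this to \eqref{bound}, and use $\mu+\nu=A-4$ and $ab\ge3a+3b-9$. The result is
\[ (c-3)(d-3)+\nu(3-k_0)\le8 . \]
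But the left side is at least $10$, both when $d\ge5$ and when $d=4$, $k_0=2$.

\emph{Case $m=a'-2$, $b'\ge4$.} Take $j=b'$. Then $P-3j=\mu b'$ and $P'-k=\nu d'$, which gives (i) and (iv). Condition (ii) follows from $P-j=(\mu+2)b'\le2\mu b'$ and $I\ge B-3\ge2b'$. For (iii) it suffices that $(\nu-2)d'\ge3\nu$. This holds for $\nu\ge4$, because $d'\ge7$. If $\nu=3$, then $c'=4$ and $a=3$. So $3d=4b'$, whence $b'\ge6$ and $d'\ge10$.

\subsection{The last step when $b'=3$}
Here we take $j=5$. The other columns cannot be lowered far enough, so we assemble extra blocks from pieces of them. We write $R,L$ for red and blue rows; for example $\beta(R,LR)$ is the crossing of a red row with a disc containing one row of each colour.

\begin{lem}\label{spare}
After its five columns are separately conjugated by elements of $\Ga$, the product $F_3^2G_5^2G_3$ is equivalent to a factorization $Z$ with six disjoint blocks $\beta(\rho,D^+)$. Three have $\rho$ red and three have $\rho$ blue. Two of the latter are blocks inside the columns $G_5$.
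\end{lem}
\begin{proof}
The splittings $S_3$ and $S_5$ share two red rows and at least three blue rows. So each of $\beta(R,L)$, $\beta(R,LR)$, $\beta(L,LL)$ and $\beta(L,LRR)$ is the same for both, up to $\Ga$.

We first show that some $\Ga$-conjugate of $\beta(L,LL)$ is equivalent to $\beta(R,RR)$ followed by nodes. Take a paired basis of $S_5$ with word $\ell\,r\,\ell^6\,\ell\,r^9\cdots$. Pass the first $s_3$ behind $\ell^6$, to get
\[ s_0\;s_2s_1\,\ell^6\,s_3s_0\;s_2\,r^9\cdots . \]
Every arc of this basis is outer or carries a node, so the basis is good. By (M1), change $\ell^6$ to $Y^3Y'^3$ and a part $r^6$ of $r^9$ to $X^3X'^3$. By (M2), change
\[ s_2s_1\,Y^3Y'^3\,s_3s_0\qquad\text{to}\qquad X^3\,s_2s_1s_3s_0\,X'^3 . \]
The basis stays good. The last moves do not change the arcs within $Y^3$, nor those within $Y'^3$. Sliding the new $X^3,X'^3$ to the old ones, we find an element of $\Ga$ which carries these arcs to the corresponding arcs within $X^3$ and $X'^3$.

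By \eqref{nodeconj} and the grid through the marked points, $\beta(L,LL)$ is equivalent to two grids of tangents, within $Y^3$ and within $Y'^3$, followed by nodes. The same holds for $\beta(R,RR)$ with $X^3$ and $X'^3$. Missing nodes can be created, so the assertion follows.

Now use the decompositions
\[ \beta(R,D^+)\sim\beta(R,LR)\,\beta(R,RR),\qquad \beta(L,D^+)\sim\beta(L,LRR)\,\beta(L,R). \]
The columns contain the following disjoint blocks:
\begin{itemize}
\item $F_3$ contains $\beta(R,LR)$ twice, and $\beta(R,L)$;
\item $G_5$ contains $\beta(L,LL)$ and $\beta(L,D^+)$;
\item $G_3$ contains $\beta(L,LL)$ and $\beta(L,LRR)$.
\end{itemize}
By Lemma \ref{closed}, a column can be rotated and inserted anywhere. Conjugate the two columns $G_5$ and insert them into the first $F_3$, so that they complete its blocks $\beta(R,LR)$ to blocks $\beta(R,D^+)$. Conjugate and insert $G_3$ so that it completes $\beta(R,L)$ to a block $\beta(L,D^+)$. Finally, conjugate the second $F_3$ and insert it into $G_3$, next to $\beta(L,LL)$. This gives the third block $\beta(R,D^+)$.
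\end{proof}

We have $\mu=a'-3$, $\nu=c'-1$ and $K=B-3$. There is a state containing $F_5G_5^3$: the other columns must have red weight $3\mu+4$ and blue weight $(\nu-2)(B-3)+6$, and both lie in the allowed ranges.

Begin the conversion of Lemma \ref{convert} with the first three rows of $D'^+$ and the $B-9$ blue rows of $E$, lowering other columns as before. The other red columns are now all $F_3$. The other blue columns have weight $\nu(B-3)-4$, so by exchanges we can make two of them $G_5$ and the rest $G_3$.

Three red and three blue raisings remain. Form the factorization $Z$ of Lemma \ref{spare}, and pair these raisings with its six blocks. All conjugations used so far are allowed by the last assertion of Lemma \ref{convert}. The conversion is now complete and has produced $F_5^3G_5$.

It remains to raise the four assembled blocks of $Z$ again, by lowering these four columns. With $F_5G_5$ as reserve, lower a second $F_5$. Conjugate the resulting $F_3$ into the splitting to which $G_5$ will be lowered, and then lower $G_5$. Now $F_3G_3$ is a reserve, and we lower the other two columns $F_5$.

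In $Z$ only the two blocks inside the columns $G_5$ remain lowered. So $Z$ separates into $F_3^2G_3^3$, and we have reached a state with $a'$ red columns. This completes the proof of Theorem \ref{main}.\qed

\end{document}
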